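\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Degrees of Rational Lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop, Eremenko and Lazebnik showed that an arbitrarily small homeomorphism can carry any planar Euler graph onto a rational lemniscate with prescribed poles. We prove sharp degree bounds for this approximation, with no regularity assumption on the graph. The orders of the poles can also be prescribed, the vertices need not move, and $n$ poles in each grey face give an error $O(\omega(1/n))$, where $\omega$ is the modulus of continuity of the conformal maps onto these faces. When the poles are free, a graph made of $N$ arcs of diameter at most $\eps$ is approximated within $C\eps$ by a homeomorphic lemniscate of degree at most $CN$, where $C$ is absolute.
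\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler graphs and prescribed poles}

\begin{definition}
The \emph{lemniscate} of a non-constant rational function $r$ is $L_r:=\{z\in\Chat:|r(z)|=1\}$.
\end{definition}

\begin{definition}
A \emph{lemniscate graph} is a non-empty compact set $G\subset\C$ that is the disjoint union of a finite set $V$ of \emph{vertices} and finitely many \emph{edges}. An edge is a Jordan curve or an open arc with both ends in $V$, and every vertex has even degree at least four.
\end{definition}

As sets, these are the planar Euler graphs. The components of $\Chat\setminus G$ are the \emph{faces}. We color them white and grey, so that the color changes across every edge and the unbounded face is white.

\begin{definition}
An \emph{$\eps$-homeomorphism} is a homeomorphism of $\C$ that moves no point by more than $\eps$. Two sets are \emph{$\eps$-homeomorphic} if such a map takes one onto the other.
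\end{definition}

The main theorem of Bishop, Eremenko and Lazebnik \cite{BEL} says that if $P$ consists of one point in each grey face, then for every $\eps>0$ the graph $G$ is $\eps$-homeomorphic to a lemniscate $L_r$ with $r^{-1}(\infty)=P$. They use the spherical metric and allow either coloring. A rotation of the sphere taking a white point to $\infty$ reduces their setting to ours.

No bound for the degree of $r$ is given in \cite{BEL}. To state one, recall that each grey face $B$ is the image, under a conformal map $\psi_B$, of a bounded domain whose boundary consists of finitely many disjoint circles. Since $\partial B$ is locally connected, $\psi_B$ extends continuously to these circles. Set
\[
\omega(\delta):=\max_B\ \sup\{|\psi_B(z)-\psi_B(w)|:|z-w|\le\delta\}.
\]
Then $\omega(\delta)\to0$ as $\delta\to0$.

\begin{thmx}\label{A}
Let $G$ be a lemniscate graph, and let $P$ be a finite subset of the grey faces that meets each of them. There are constants $C$ and $n_0$ with the following property. Let $n\ge n_0$, and let $(n_p)_{p\in P}$ be any positive integers such that $\sum_{p\in P\cap B}n_p\ge n$ for every grey face $B$. Then there is a rational function $r$, with a pole of order exactly $n_p$ at each $p\in P$ and no other poles, such that $L_r$ is the image of $G$ under a $C\omega(1/n)$-homeomorphism fixing every point of $V\cup P$.
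\end{thmx}

Letting $n\to\infty$ recovers the theorem of \cite{BEL}, which our proof does not use. If $G$ is the boundary of its unbounded face, an inversion turns Theorem \ref{A} into a statement about polynomials of each large degree $n$. This is a quantitative form of Hilbert's lemniscate theorem \cite{Hil} in which vertices are allowed.

\subsection{Free poles}

The function $\omega$ can decay very slowly, because a distant pole has little influence inside a narrow channel. If we are allowed to choose the poles, only the size of the graph matters.

\begin{definition}
Let $N(G,\eps)$ be the least $N$ such that $G$ is a union of $N$ closed simple arcs of diameter at most $\eps$ that meet only at common endpoints.
\end{definition}

\begin{thmx}\label{B}
There is an absolute constant $C$ such that, for every lemniscate graph $G$ and every $\eps>0$, $G$ is $C\eps$-homeomorphic to the lemniscate of a rational function of degree at most $C\,N(G,\eps)$.
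\end{thmx}

The bound does not depend on the degrees of the vertices, on the nesting of the components, or on how close the edges come to each other. Cutting the edges into arcs of length at most $\eps/C$ gives the following.

\begin{cor}\label{length}
A lemniscate graph with $E$ edges and total length $\ell$ is $\eps$-homeomorphic to a rational lemniscate of degree at most $C(E+\ell/\eps)$, where $C$ is absolute.
\end{cor}

\subsection{Sharpness}

Both theorems are best possible, apart from the constants.

\begin{thmx}\label{C}
\textup{(1)} Suppose the grey faces of $G$ are convex polygons and $P$ has one point in each. Let $\theta$ be the smallest grey angle, and suppose some grey angle of size $\theta$ is adjacent to a larger white angle. Then $\omega(\delta)\simeq\delta^{\theta/\pi}$, and there is $c>0$ such that $\eps\ge c(\deg r)^{-\theta/\pi}$ whenever $r^{-1}(\infty)=P$ and $L_r$ is $\eps$-homeomorphic to $G$.

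\textup{(2)} Let $G$ be the von Koch snowflake. As $\eps\to0$, the least degree of a rational lemniscate $\eps$-homeomorphic to $G$ is $\simeq N(G,\eps)\simeq\eps^{-\log4/\log3}$.
\end{thmx}

Part (1) applies to every convex polygon, and also to graphs with vertices, such as a bow tie. We do not determine the rate for each individual graph. It can be much faster: for instance, $G$ may already be a lemniscate.

\subsection{Related Work}

The earlier degree bounds known to us concern polynomial lemniscates and do not prescribe vertices. Andrievskii \cite{And00,And18} studied how closely a lemniscate of degree $n$ can surround a finite union of continua, measured by the level of the Green's function. He obtained $O((\log\log n)^2/n)$ in general, improving a bound $O((\log n)/n)$ that follows from work of Siciak. For quasidisks he obtained $O(1/n)$, and showed that a corner can prevent anything better. Kosukhin \cite{Kos} estimated the Hausdorff distance from a Jordan curve to polynomial lemniscates in terms of moduli of continuity of conformal maps and of the Green's function, and proved geometric convergence for analytic curves.

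On the topological side, Lerario and Lundberg \cite{LL} prove that any arrangement of $n$ disjoint circles is isotopic to a rational lemniscate of degree $n$. Zero sets of harmonic polynomials are classified by Eremenko, Jakobson and Nadirashvili \cite{EJN}. Our Lemma \ref{surgery}, which inserts a given pattern at a very small scale, is in the spirit of these two papers. The new point in Theorem \ref{B} is that a linear degree bound is compatible with control of position. Lazebnik, Paris\'e and Younsi \cite{LPY} characterize the graphs that are exactly lemniscates. Their integrality condition on harmonic measure is the reason for the rounding in Section \ref{model}.

\subsection{Proof Sketch}

As in \cite{BEL}, we prove Theorem \ref{A} by first replacing $G$ with a level set of a harmonic function $u$, and then approximating $u$ by $\log|r|$. We do both steps differently. In Section \ref{model} we create the critical points of $u$ by cutting and regluing the sphere near each vertex. In Section \ref{zeros} we use a fixed point argument to place the zeros of $r$ so that the error is uniformly small. A linear correction in Section \ref{proofA} makes the vertices exact.

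For Theorem \ref{B} we work with the set $\{\re f=0\}$, which is the lemniscate of $(1+f)/(1-f)$. In Section \ref{top} we move $G$ so that it crosses a hexagonal grid $O(N)$ times. In Section \ref{strands} we write down a function $f$ of degree $O(N)$ whose lemniscate has at least as many strands as $G$ between any two neighboring hexagons. In Section \ref{proofB} we reconnect these strands near the poles of $f$ to form a copy of $G$. Theorem \ref{C} is proved in Section \ref{sharp}.

\subsection{Notation}

$D(z,t)$ is the open disk with center $z$ and radius $t$, and $dA$ is area measure. We write $X\simeq Y$ if $X=O(Y)$ and $Y=O(X)$. Conformal maps are injective. The Green's function of $B$ with pole $p$ is $g_B(\cdot,p)$.

\section{Constructing $\eps$-homeomorphisms}

We use the Jordan--Sch\"onflies theorem freely, together with the fact that a finite plane graph is $\delta$-homeomorphic to a polygonal one for every $\delta>0$ \cite[Chapter 10]{Moi}.

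\begin{lem}\label{push}
Let $Q$ be a closed Jordan domain that meets a lemniscate graph $G$ in an arc $\alpha\subset\partial Q$ with no vertex in its interior. The graph obtained by replacing $\alpha$ with the other arc of $\partial Q$ is the image of $G$ under a homeomorphism that fixes $V$ and is the identity outside any given neighborhood of $Q$.
\end{lem}

\begin{proof}
We may assume that $G\cup\partial Q$ is polygonal. Enlarge $Q$ slightly to a closed Jordan domain that meets $G$ only in $\alpha$ and has both arcs as crosscuts. Some homeomorphism of this domain fixes its boundary and takes one crosscut to the other.
\end{proof}

\begin{lem}\label{holes}
Let $V\subset\C$ be finite and let $\delta>0$ be small. Suppose $\phi$ is conformal on $\{\dist(z,V)>\delta\}$ and $\phi(z)=z+o(1)$ at $\infty$. Then $|\phi(z)-z|=O(\delta)$ when $\dist(z,V)\ge3\delta$, with a constant depending only on $V$. If $\phi$ is also a homeomorphism of $\C$, it is an $O(\delta)$-homeomorphism.
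\end{lem}

\begin{proof}
Take $R$ with $V\subset D(0,R/2)$. By the area theorem, $|\phi(z)|\le2R$ for $|z|<R$. For $v\in V$, the circle $|z-v|=2\delta$ is surrounded by an annulus in $D(0,R)$ of modulus $\frac1{2\pi}\log\frac1\delta-O(1)$ on which $\phi$ is conformal. By Gr\"otzsch's theorem, the image of the circle has diameter $O(\delta)$. If $c_v$ is a point of this image, Cauchy's formula gives
\[
\phi(z)-z=\sum_{v\in V}\frac1{2\pi i}\int_{|\xi-v|=2\delta}\frac{\phi(\xi)-c_v}{z-\xi}\,d\xi=O(\delta)
\]
for $\dist(z,V)\ge3\delta$. A homeomorphism maps $D(v,3\delta)$ to the inside of the curve $\phi(\partial D(v,3\delta))$, which proves the last claim.
\end{proof}

\section{From topological graphs to harmonic level sets}\label{model}

Let $G$, $P$, $(n_p)$ and $n$ be as in Theorem \ref{A}, and set $\eps:=\omega(1/n)$. In this section, implied constants may depend on $G$, $P$ and a parameter $T$.

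\begin{thm}\label{level}
For $T\ge T_0(G)$ and $n\ge n_0(G,P,T)$, there are an open set $\Omega\subset\C$ containing $V\cup P$ and a function $u:\Omega\to(-3T,\infty]$ with the following properties.
\begin{enumerate}
\item $u$ is harmonic on $\Omega\setminus P$, the function $u+n_p\log|z-p|$ is harmonic near $p\in P$, and $\{u\ge t\}$ is compact for $t>-3T$.
\item $\{u=0\}$ is the image of $G$ under an $O(\eps)$-homeomorphism fixing $V\cup P$.
\item For each vertex $v$, of degree $2d$, there is a conformal map $\Phi_v:D(0,3^{1/d})\to\Omega$ with $\Phi_v(0)=v$ and $u(\Phi_v(w))=T\im w^d$. The vertices are the only critical points of $u$ in $\{|u|<3T\}$.
\item The set $\{|u+2T|<T\}$ has at most as many components as $G$ has edges. Each is the image of a cylinder $\{|\im\zeta|<T\}/2\pi m\Z$, where $m\ge T$ is an integer, under a conformal map $\Psi$ with $u(\Psi(\zeta))=\im\zeta-2T$.
\item A curve in $\{|u|<3T\}$ of length at most $1$ in the metric $|\nabla u||dz|$ has Euclidean diameter $O(\eps)$.
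\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: coordinates near the boundary.}
Let $B$ be a grey face and $n_B:=\sum_{p\in P\cap B}n_p$. The fluxes of $u_0:=\sum_{p\in P\cap B}n_pg_B(\cdot,p)$ through the components of $\partial B$, taken in the inward direction, add up to $2\pi n_B$. Every vector with sum zero is the vector of fluxes of a harmonic function on $B$ that is constant on each boundary component. Hence there is such a function $h$, with $|h|\le T_0(G)$, for which all fluxes of $u_0+h$ lie in $2\pi\Z$. On $B$, set
\[
u:=u_0+h-5T.
\]

By reflection, $u\circ\psi_B$ extends harmonically to a fixed neighborhood of each boundary circle. There its gradient, divided by $n_B$, is within $O(1/n)$ of a convex combination of the gradients of the functions $g_B(\psi_B(\cdot),p)$. These have positive inward normal derivatives. So for large $n$, on a fixed annulus along the circle, both the gradient of $u\circ\psi_B$ and its inward radial component have size $\simeq n_B$.

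Let $\zeta=x+iy$ be holomorphic near this boundary component, with $y=u$. It is defined modulo the flux, which is a multiple of $2\pi$. By the last paragraph and the minimum principle, $B\cap\{u<4T\}$ is a disjoint union of \emph{collars}, one for each component of $\partial B$, and $\zeta$ maps each collar conformally onto a cylinder $\{y_0<y<4T\}$ with $-6T\le y_0\le-4T$. The inverse map extends continuously to $\{y=y_0\}$. Since $n_B\ge n$, it takes sets of diameter $O(1)$ to sets of diameter $O(\eps)$.

Each edge of $G$ borders exactly one collar. It corresponds to the whole circle $\{y=y_0\}$ or to an interval of this circle, of length $\simeq n_B$. We call the endpoints of these intervals \emph{corners}. A vertex of degree $2d$ corresponds to $d$ corners, one for each of its grey sectors.

\smallskip\noindent
\textbf{Step 2: pushing the edges.}
For a corner $(x_i,y_0)$, choose $x_i'\in2\pi\Z$ with $|x_i'-x_i|\le\pi$. For $|s|\le1$, let $\gamma_i(s)$ be the polygonal path in the collar through
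\[
(x_i,y_0),\qquad(x_i'+s,-3T),\qquad(x_i'+s,0).
\]
We call $\gamma_i(0)$ a \emph{leg}. Replace the edge between consecutive corners $x_i<x_j$ by the union of $\gamma_i(1)$, $\gamma_j(-1)$ and the segment of $\{y=0\}$ between them. Replace an edge without corners by the circle $\{y=0\}$. Call the new graph $G_1$.

Vertical segments cut the regions between the old and new edges into closed Jordan domains of diameter $O(\eps)$, each meeting a bounded number of the others. Divide these into a bounded number of families of disjoint domains, and apply Lemma \ref{push} to one family at a time. We see that $G_1$ is the image of $G$ under an $O(\eps)$-homeomorphism fixing $V\cup P$.

For $v\in V$, let $D_v$ be a thin regular neighborhood of the union of all the paths $\gamma_i(s)$ starting at $v$. It is a closed Jordan domain of diameter $O(\eps)$, and $G_1\cap D_v$ is a star of $2d$ arcs from $v$ to $\partial D_v$. Outside these domains, $G_1$ coincides with $\{u=0\}$. Inside $D_v$, the set $\{u=0\}$ consists of $d$ disjoint crosscuts, one through the tip of each leg.

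\smallskip\noindent
\textbf{Step 3: regluing at the vertices.}
Remove from $\Chat$ the closed lower segments of the legs, where $y\le-3T$, and cut along the upper segments. Each side of a leg faces, across a white sector, a side of a neighboring leg at the same vertex. One of these is a right side and the other is a left side, so we can glue them by a real translation of the coordinates $\zeta$. The $d$ tips at $v$ become one point $v^*$. The $d$ slit disks $\{|\zeta-x_i'|<3T\}$ are joined cyclically around $v^*$ into one disk, on which
\[
w:=\big((\zeta-x_i')/T\big)^{1/d}
\]
is a coordinate and $u=T\im w^d$. We obtain a Riemann surface $X$ on which $u$ is harmonic across the seams.

If we glued the lower segments in the same way, we would be closing each hole by identifying its $2d$ sides in adjacent pairs. This would turn $D_v$ into another topological disk, in which $\{u=0\}$ is a star of $2d$ arcs centered at $v^*$. In particular $X$ is planar. By Koebe's uniformization theorem there is a conformal map $\phi$ of $X$ into $\Chat$, and we normalize it by $\phi(z)=z+o(1)$ at $\infty$. By Lemma \ref{holes}, $\phi$ moves points by $O(\eps)$ outside disks $D(v,C\eps)\supset D_v$. The part of $X$ inside such a disk is mapped inside the image of its boundary, and hence within $O(\eps)$ of $v$.

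\smallskip\noindent
\textbf{Step 4: restoring the poles and vertices.}
We use the interpolation device of \cite[Lemma 6.1]{BEL}, which goes back to Royden. Let $q$ be the Lagrange polynomial with value $p-\phi(p)$ at $\phi(p)$ for $p\in P$, and value $v-\phi(v^*)$ at $\phi(v^*)$ for $v\in V$. The nodes are bounded and uniformly separated, so the coefficients of $q$ are $O(\eps)$. Let $\chi$ be a fixed smooth cutoff function that equals $1$ on a large disk containing $G$. Then $z+\chi(z)q(z)$ is an $O(\eps)$-homeomorphism that is conformal on this disk. Replace $\phi$ by its composition with this map. Now set $\Omega:=\phi(\{u>-3T\})$, and transfer $u$ to $\Omega$.

Properties (1) and (3) hold by construction, and (5) follows from Step 1 because $\phi$ moves points by $O(\eps)$. The restriction of $\phi$ to the complement of the domains $D_v$ extends to a homeomorphism of $\C$ taking each star $G_1\cap D_v$ to the corresponding star in $\{u=0\}$. This extension fixes $V\cup P$ and moves points by $O(\eps)$, so (2) holds. Finally, $\{-3T<u<-T\}$ is made of one cylinder for each edge without corners, and one rectangle $\{x_i'\le x\le x_j'\}$ for each other edge. The rectangles are glued end to end, and their lengths are large multiples of $2\pi$. This proves (4).
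\end{proof}

\section{Placement of Zeros}\label{zeros}

All constants in this section are absolute.

\begin{thm}\label{discrete}
Let $T$ be sufficiently large, let $m\ge T$ be an integer, and let $\Psi$ map the cylinder $\{|\im\zeta|<T\}/2\pi m\Z$ conformally into $\C$. There is a monic polynomial $Q$ of degree $m$ such that
\[
\log|Q(z)|=\frac1{2\pi}\int_0^{2\pi m}\log|z-\Psi(x)|\,dx+O(1/T)
\]
for all $z\notin\Psi(\{|\im\zeta|<T/2\})$. Moreover, $Q$ has a zero in $\Psi(D(x,20))$ for every real $x$.
\end{thm}

We put the zeros at the centers of mass of short arcs, following Totik \cite{Tot}, and compare sums over these arcs with area integrals, following Andrievskii \cite{And18}. This shows that the error varies slowly, but not that it is small. To make it small, we let the density of the zeros depend on the error.

\begin{proof}
Let $\mathcal K$ be the set of real continuous functions $q$ on $\R/2\pi m\Z$ with mean zero and $|q|\le1/2$. Given $q\in\mathcal K$, set $d\sigma:=(1+q)\,dx/2\pi$. Starting at $0$, cut the circle into intervals $I_1,\dots,I_m$ of $\sigma$-measure $1$. Their lengths lie between $4\pi/3$ and $4\pi$. Let $x_j$ be the midpoint of $I_j$, and set
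\[
\rho_j:=|\Psi'(x_j)|,\qquad a_j:=\int_{I_j}\Psi\,d\sigma,\qquad
e_j(z):=\log|z-a_j|-\int_{I_j}\log|z-\Psi|\,d\sigma .
\]
Let $Q(z):=\prod_j(z-a_j)$ and $E:=\sum_je_j$.

Koebe's distortion theorem applies to $\Psi$ on $D(x,T)$ for every real $x$. It shows that $a_j=\Psi(\zeta_j)$ with $\dist(\zeta_j,I_j)=O(1/T)$, which gives the last claim of the theorem. It also shows that $\Psi(I_j)$ lies within $O(\rho_j)$ of $a_j$, while $|z-a_j|\ge cT\rho_j$ for $z\notin\Psi(D(x_j,T/20))$. For such $z$, expand the logarithm about $a_j$. The linear term integrates to zero, so
\begin{equation}\label{ej}
|e_j(z)|\le\frac{C\rho_j^2}{|z-a_j|^2},\qquad|\nabla e_j(z)|\le\frac{C\rho_j^2}{|z-a_j|^3}.
\end{equation}

\smallskip\noindent
\textbf{Step 1: the error varies slowly.}
We claim that, for each real $x$, the oscillation of $E\circ\Psi$ on
\[
\{\zeta:|\zeta-x|\le0.8T,\ |\im\zeta|\ge T/10\}
\]
is $O(1/T)$. There are $O(T)$ indices $j$ with $x_j$ within $0.9T$ of $x$ on the circle. By \eqref{ej}, each contributes $O(T^{-2})$ on this set. For the remaining $j$, and $z\in\Psi(\overline{D(x,0.8T)})$, Koebe's theorem gives
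\[
|z-a_j|\ge cT\max(\rho_j,|\Psi'(x)|).
\]
The sets $\Psi(I_j\times(-T/2,T/2))$ have disjoint interiors, have area $\simeq T\rho_j^2$, and lie within $O(T\rho_j)$ of $a_j$. Summing over the remaining $j$, we get
\[
\sum_j\frac{\rho_j^2}{|z-a_j|^3}\le\frac CT\int_\C\frac{dA(\xi)}{(|z-\xi|+T|\Psi'(x)|)^3}\le\frac{C}{T^2|\Psi'(x)|}.
\]
So the sum of the remaining $e_j\circ\Psi$ has gradient $O(T^{-2})$ on the whole disk $D(x,0.8T)$. This proves the claim.

Fix a smooth function $\chi$ with $\chi(t)=0$ for $|t|\le1/4$ and $\chi(t)=1$ for $|t|\ge2/5$. Define
\[
\widehat E(\Psi(x+iy)):=\chi(y/T)\,E(\Psi(x+iy))+(1-\chi(y/T))\,E(\Psi(x+iT/2))
\]
on the strip $|y|<T/2$, and $\widehat E:=E$ elsewhere. Then $\widehat E$ is smooth on $\Chat$, harmonic off the strip, and zero at $\infty$. By the claim and the Cauchy estimates, the first and second derivatives of $E\circ\Psi$ are $O(T^{-2})$ and $O(T^{-3})$ for $T/4\le|y|\le T/2$. Using the claim once more for the term containing $\chi''$, we obtain
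\begin{equation}\label{lap}
|\Delta(\widehat E\circ\Psi)|\le C_1T^{-3}\qquad\text{for }|y|<T/2 .
\end{equation}

\smallskip\noindent
\textbf{Step 2: choosing the density.}
Set
\[
W_q(z):=\widehat E(z)+\frac1{2\pi}\int_0^{2\pi m}\log|z-\Psi(x)|\,q(x)\,dx .
\]
This function is continuous on $\Chat$ and vanishes at $\infty$. Off the strip, it is exactly the error term in the theorem. There is a unique real number $\lambda_q$ for which
\[
q^*(x):=\tfrac12\tanh\big(W_q(\Psi(x))-\lambda_q\big)
\]
has mean zero. The intervals $I_j$ and the points $a_j$ depend continuously on $q$, so $q\mapsto q^*$ is a continuous self-map of the closed convex set $\mathcal K$, in the supremum norm. Its image is equicontinuous. Indeed, the derivative of $\widehat E(\Psi(x))$ is bounded, and potentials of uniformly bounded densities on a fixed analytic curve are equicontinuous. By Schauder's theorem there is a $q$ with $q^*=q$. Fix it, and write $W:=W_q$ and $\lambda:=\lambda_q$.

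\smallskip\noindent
\textbf{Step 3: the maximum principle.}
Define $\beta(\Psi(x+iy)):=\frac12C_1T^{-3}(T/2-|y|)^2$ on the strip, and $\beta:=0$ elsewhere. Then $0\le\beta\le C_1/(8T)$. In the coordinate $\zeta$, the distribution $\Delta\beta$ is $C_1T^{-3}dA$ on the strip minus $C_1T^{-2}dx$ on the real axis. By \eqref{lap}, $W+\beta$ is subharmonic on $\Chat\setminus\Psi(\R)$, and on the strip
\[
\Delta(W+\beta)\ge(q-C_1T^{-2})\,dx|_{\{y=0\}} .
\]
So $W+\beta$ attains its maximum at a point $\Psi(x_0)$ with $x_0$ real. If $q(x_0)>C_1T^{-2}$, then $W+\beta$ would be subharmonic and non-constant on a small disk about this point, which is impossible. Hence $q(x_0)\le C_1T^{-2}$. Since $q=q^*$, this gives $W(\Psi(x_0))\le\lambda+O(T^{-2})$, and therefore $W\le\lambda+O(1/T)$ on $\Chat$.

The same argument for $-W+\beta$ gives $W\ge\lambda-O(1/T)$. Since $W(\infty)=0$, we conclude that $W=O(1/T)$.
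\end{proof}

\section{Proof of Theorem \ref{A}: prescribed poles}\label{proofA}

We choose $T$ large, depending only on $G$, and then take $n$ large. The constants in bounds $O(T^{-k})$ below are independent of $T$ and of $(n_p)$. Let $u$ be given by Theorem \ref{level}.

\smallskip\noindent
\textbf{Step 1: a first approximation.}
Set $U:=\max(u,-2T)$ on $\Omega$ and $U:=-2T$ elsewhere. Let $\Psi_i$ and $m_i$ be the maps and integers in Theorem \ref{level}(4). The function $U+2T$ has compact support. Its Laplacian consists of the measures $dx$ on the curves $\Psi_i(\R)$ and the masses $-2\pi n_p$ at the points $p$. Therefore $\sum m_i=\sum n_p$ and
\[
U(z)+2T=\sum_i\frac1{2\pi}\int_0^{2\pi m_i}\log|z-\Psi_i(x)|\,dx-\sum_{p\in P}n_p\log|z-p| .
\]
Let $Q_i$ be the polynomial that Theorem \ref{discrete} gives for $\Psi_i$, and set
\[
r_0(z):=e^{-2T}\prod_iQ_i(z)\Big/\prod_{p\in P}(z-p)^{n_p}.
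\]
Then $\log|r_0|=U+O(1/T)$ outside $S:=\{|u+2T|<T/2\}$.

\smallskip\noindent
\textbf{Step 2: making the vertices exact.}
Let $v$ be a vertex of degree $2d$. The map $\Phi_v$ takes $\{|w|^d<3/2\}$ into $\{u>-3T/2\}$. Hence
\[
\log|r_0(\Phi_v(w))|=T\im w^d+\re h_v(w),
\]
where $h_v$ is holomorphic and $h_v=O(1/T)$ for $|w|\le1$. The $d$ solutions of $w^d=-2i$ correspond to points where $u=-2T$. By the last claim of Theorem \ref{discrete}, $r_0$ has zeros $a_{v,k}=\Phi_v(w_{v,k})$, $1\le k\le d$, with one $w_{v,k}$ within $O(1/T)$ of each solution. We look for a function
\[
R(z):=1+\sum_{v,k}\frac{c_{v,k}\,\Phi_v'(0)}{z-a_{v,k}}
\]
such that, for each $v$, the function $R\circ\Phi_v-e^{-h_v}$ vanishes to order at least $d$ at $0$. This is a square linear system for the $c_{v,k}$, with right-hand side $O(1/T)$.

Consider the diagonal block belonging to $v$. In the variable $t=(z-v)/\Phi_v'(0)$, its functions are $1/(t-t_k)$. By Koebe's theorem the $t_k$ are bounded, and uniformly separated from $0$ and from each other. So the matrix of their first $d$ Taylor coefficients is of Vandermonde type and has a bounded inverse. The same is true in the variable $w$, because $t$ is a normalized univalent function of $w$. These bounds depend only on $d$. By Theorem \ref{level}(5) the images of the maps $\Phi_v$ shrink to the vertices as $n\to\infty$, so the off-diagonal blocks tend to zero. For large $n$, the system therefore has a solution with $c_{v,k}=O(1/T)$.

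A disk of fixed radius about $w_{v,k}$ is mapped into $S$ by $\Phi_v$. So $|z-a_{v,k}|\ge c|\Phi_v'(0)|$ outside $S$, and $R=1+O(1/T)$ there. Set $r:=Rr_0$. The poles of $R$ are cancelled by zeros of $r_0$, so $r$ has exactly the prescribed poles and orders. Also $\log|r|=U+O(1/T)$ outside $S$, and then $|r|<1$ on $S$ by the maximum principle. Thus $L_r\subset\{|u|\le C/T\}$. By the choice of $R$ and the Schwarz lemma, the difference $F:=\log|r|-u$ satisfies
\begin{equation}\label{vertex}
F(\Phi_v(w))=T\im\big(w^d\kappa_v(w)\big)\qquad(|w|<1),
\end{equation}
where $\kappa_v$ is holomorphic and $\kappa_v=O(T^{-2})$.

\smallskip\noindent
\textbf{Step 3: the homeomorphism.}
We have $|\nabla F|\le\frac12|\nabla u|$ on $\{|u|\le1\}$. On $\Phi_v(D(0,1/2))$ this follows from \eqref{vertex}. Every other point is at distance at least $1$ from $V$ in the flat metric $|\nabla u||dz|$, and there it follows from $F=O(1/T)$ and the Cauchy estimate.

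Let $u_t:=u+tF$ for $0\le t\le1$. Take a smooth function $\eta:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. Consider the time-dependent vector field
\[
-\eta(u)\,F\,\frac{\nabla u_t}{|\nabla u_t|^2},
\]
extended by zero. By \eqref{vertex} it is Lipschitz and vanishes on $V$. The function $u_t$ is constant along its trajectories while they remain in $\{|u|\le\frac12\}$, and $\{u_t=0\}\subset\{|u|\le C/T\}$. So the time-one map takes $\{u=0\}$ onto $L_r$, and it fixes $V\cup P$. The trajectories have length $O(1/T)$ in the flat metric, so this map is an $O(\eps)$-homeomorphism by Theorem \ref{level}(5). Composing it with the map of Theorem \ref{level}(2) proves Theorem \ref{A}.\qed

\section{A Topological Lemma}\label{top}

We turn to Theorem \ref{B}. In Sections \ref{top}--\ref{proofB} all constants are absolute. By scaling we may assume $\eps=1/200$. Fix a decomposition of $G$ into $N:=N(G,\eps)$ arcs.

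Tile the plane by regular hexagons whose centers form a triangular lattice of spacing $1$. We call the union of their sides the \emph{honeycomb}, and the endpoints of the sides its \emph{nodes}.

\begin{lem}\label{honey}
After applying an $O(1)$-homeomorphism, $G$ meets the honeycomb in at most $3N$ points. At each of them, the interior of an arc crosses the interior of a side.
\end{lem}

\begin{proof}
We may assume that the arcs are polygonal, have diameter less than $\delta:=1/100$, and are in general position with respect to the honeycomb.

Travel along a side $e$. Just before first hitting an arc $\alpha$, leave $e$ and run closely alongside $\alpha$ to the last point where $e$ meets $\alpha$. Cross $\alpha$ there if necessary, rejoin $e$, and continue in the same way. Finally, erase loops. We get a simple path with the same endpoints as $e$. It crosses only arcs that meet $e$, and each of them at most once. Its points, taken in order, lie within $\delta$ of points of $e$ taken in order. So we can divide it at a \emph{middle point} into two halves, each within $2\delta$ of the corresponding half of $e$.

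Paths belonging to different sides can meet only within $2\delta$ of a common node, and we may assume that they do not meet on $G$. At each node, replace the union of the three halves by a tripod contained in it that joins the three middle points. The tripods form a homeomorphic copy of the honeycomb that agrees with the original outside a compact set. An arc meets at most three of the original sides, so $G$ crosses the copy at most $3N$ times.

The cycle corresponding to any hexagon bounds a face of the copy, because the rest of the copy is connected and unbounded. Hence the homeomorphism from the copy to the honeycomb extends to $\C$, one face at a time. Each face lies within $O(1)$ of its hexagon, so the extension is an $O(1)$-homeomorphism.
\end{proof}

From now on $G$ is as in Lemma \ref{honey}. The honeycomb cuts its $N$ arcs into at most $4N$ arcs, so $G$ meets at most $4N$ hexagons.

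\section{Lemniscates With Many Strands}\label{strands}

\begin{notation}
A \emph{major hub} is the center of a hexagon that meets $G$. A \emph{minor hub} is the midpoint $b$ of a side that meets $G$, and $m_b\ge1$ is the number of points of $G$ on this side. Each minor hub is \emph{adjacent} to the two major hubs at distance $1/2$ from it. Let $\Gamma$ be the union of the segments joining adjacent hubs.

Let $K$ be a large absolute integer. For minor hubs $b$ and major hubs $a$, set
\[
R_b:=0.2,\quad k_b:=Km_b,\qquad R_a:=0.4,\quad k_a:=K\Big(1+\sum_{b\text{ adjacent to }a}k_b\Big).
\]
The sum of all these integers $k$ is $O(N)$. For a hub $a$ of either kind, set
\[
w_a(z):=\frac{R_a}{z-a},\qquad A_a:=w_a^{k_a},\qquad D_a:=D(a,1.1R_a).
\]
Two of these disks meet only if their hubs are adjacent.

Each node is the center of a triangle of the lattice. Put $s:=1$ on this triangle if the node lies in a grey face of $G$, and $s:=-1$ otherwise. The ends of a side that misses $G$ have the same color, so $s$ extends to a locally constant function on $\Chat\setminus\Gamma$.
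\end{notation}

\begin{lem}\label{f}
There is a rational function $f$, with a pole of order $k_a$ at each hub $a$ and no other poles, such that
\begin{equation}\label{fest}
\Big|f(z)-s(z)-\sum A_a(z)\Big|\le\frac1{100}\Big(1+\sum|A_a(z)|\Big)\qquad(z\notin\Gamma).
\end{equation}
The sums may be taken over any set of hubs containing those $a$ with $z\in D_a$. No finite critical value of $f$ lies on $i\R$.
\end{lem}

\begin{proof}
We use Vitushkin's localization operator \cite{Vit}. Since $0.36+0.18>1/2$, there are smooth functions $\chi_a$, supported in $D(a,0.9R_a)$ and uniformly bounded in $C^1$, whose sum is $1$ near $\Gamma$. Set
\[
J_a(z):=\chi_a(z)s(z)-\frac1\pi\int\frac{s(\xi)\,\bar\partial\chi_a(\xi)}{z-\xi}\,dA(\xi).
\]
Then $J_a=O(1)$ and $\bar\partial J_a=\chi_a\bar\partial s$. By Weyl's lemma and Liouville's theorem, $s-\sum_aJ_a$ is a constant $c_0$.

On $\{|w_a|<1/0.9\}$, the function $J_a$ is a power series in $w_a$ whose $j$th coefficient is $O(0.9^j)$. Let $P_a$ be the sum of its terms of degree less than $K$. Then $|J_a-P_a|\le C|0.95w_a|^K$ everywhere. Indeed, if $|0.95w_a|\le1$ we sum the tail of the series, and otherwise we bound $J_a$ and $P_a$ separately. Thus $f:=c_0+\sum_a(P_a+A_a)$ has the required poles, and
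\[
\Big|f-s-\sum_aA_a\Big|\le C\,0.95^K\sum_a|w_a|^K .
\]
For $z\in D_a$ we have $|w_a|^K\le1+|A_a|$. For $z\notin D_a$ we have $|A_a|\le|w_a|^K$, and since the hubs are uniformly separated, the sum of these $|w_a|^K$ tends to zero uniformly as $K\to\infty$. So for large $K$, \eqref{fest} holds with $1/200$ in place of $1/100$. Adding a suitable small real constant to $f$ gives the last claim.
\end{proof}

Let $L:=f^{-1}(i\R\cup\{\infty\})$. By \eqref{fest}, $L\subset\bigcup D_a$. Near a hub $a$, the set $L$ is a star with $2k_a$ rays. Away from the hubs it is a smooth curve along which $\im f$ is strictly monotone. So $L$ consists of the hubs and finitely many disjoint open arcs with their ends at hubs. We call these arcs \emph{strands}. A strand with both ends at the same hub is a \emph{loop}.

Next we confine the strands. Consider the segments that join a major hub to the nodes of its hexagon, or a minor hub to the ends of its side. Such a segment $[a,c]$ is at distance at least $0.25$ from all other minor hubs, and at least $0.5$ from all other major hubs. Rotate the radius $[a,c]\cap D_a$ about $a$, by an angle of at most $\pi/k_a$, so that $A_a$ is real on it and has the sign of $s(c)$. Then join its outer end to $c$ by a segment. We call the resulting path a \emph{barrier}. For large $K$, the barriers meet each other only at endpoints, and each meets only the disk of its own hub. By \eqref{fest}, $\re f$ has the sign of $s(c)$ on a barrier ending at $c$. So no strand meets a barrier. The sides that miss $G$ avoid all the disks $D_a$, so no strand meets them either.

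Let $b$ be a minor hub, let $a_1,a_2$ be the adjacent hubs, and let $c,c'$ be the ends of its side. The four barriers from $a_1,a_2$ to $c,c'$ bound a Jordan domain, the \emph{rhombus} of $b$. The two barriers from $b$ cut it into two \emph{lenses}, one for each $a_i$. A strand that leaves $b$ into the lens of $a_i$ ends at $b$ or at $a_i$.

\begin{lem}\label{many}
If the minor hub $b$ is adjacent to $a$, then the number of strands from $b$ to $a$ is at least $m_b$ and has the same parity as $m_b$.
\end{lem}

\begin{proof}
The number of rays of $L$ leaving $b$ into the lens of $a$ is odd exactly when $s(c)\ne s(c')$, that is, when $m_b$ is odd. Each loop uses two rays, so the parity claim follows.

Assume $a=0$ and $b=1/2$. Write $A:=A_a$ and $B:=A_b$; the change of coordinates only multiplies their formulas by unimodular constants. The half-lines from $b$ on which $B$ is real are spaced $\pi/k_b$ apart, and $B$ alternates in sign on them. At least $m_b+1$ consecutive ones make an angle of at most $1/10$ with $[b,a]$. We will continue each of these to an arc from $b$ to $a$ on which $\re f$ has the sign of $B$ on the half-line. By symmetry, suppose $B>0$.

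Move along the half-line. While $|z-b|\le0.1$ we have $|A|\le1<B/2$. When $|z-b|=0.15$ we have $|z|<0.36$, so $|A|>(10/9)^{k_a}>(4/3)^{k_b}=B$. Stop at the first point $z_1$ where $|A|=B/2$. Up to this point $B\ge(4/3)^K>1000$, and in particular $|z_1|<0.4$. From $z_1$, follow the circle $|z|=|z_1|$ through an angle of at most $\pi/k_a$ to a point where $A>0$. Then follow the radius to $a$. The whole arc lies in the lens and meets no disks other than $D_a$ and $D_b$.

After $z_1$ we have $|z|<0.4$ and $|z-b|>0.1$, so
\[
|d\log B|\le10k_b|dz|\le\frac4K\,|d\log A| .
\]
Hence $\log B$ changes by only $O(1/K)$ along the circle, and along the radius until $A$ has grown by a factor of $8$. On these portions $\re B\ge0.9|B|$, and either $|A|\le0.6|B|$ or $A>0$. On the rest of the radius, $A\ge2|B|$. Thus on the whole arc
\[
\re(A+B)\ge\tfrac16(|A|+|B|)\qquad\text{and}\qquad|A|+|B|\ge100 .
\]
By \eqref{fest}, extended to $\Gamma$ by continuity, $\re f>0$ on the arc.

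Two consecutive arcs carry opposite signs of $\re f$. So they meet only at $a$ and $b$, and they bound a Jordan domain in the lens that no strand can leave. An odd number of rays of $L$ enter this domain from $b$, so one of them belongs to a strand ending at $a$. There are at least $m_b$ such domains, and they occupy disjoint sectors at $b$.
\end{proof}

\section{Proof of Theorem \ref{B}: free poles}\label{proofB}

We first show that $L$ can be changed at will near the hubs.

\begin{lem}\label{surgery}
Let $\Delta_a$ be disjoint closed Jordan domains of diameter at most $1$ about the hubs, each meeting $L$ in a star of $2k_a$ arcs from $a$ to $\partial\Delta_a$. Let $L'$ be a lemniscate graph that agrees with $L$ outside their interiors and has no vertex on their boundaries. Suppose $L'\cap\Delta_a$ is a union of $E_a$ arcs that meet only at common endpoints. Then $L'$ is $2$-homeomorphic to a rational lemniscate of degree at most $\sum_aE_a$.
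\end{lem}

\begin{proof}
Fix $a$, and collapse $\partial\Delta_a$ to a point $*$. Then $\Delta_a$ becomes a sphere, and $L'\cap\Delta_a$ becomes an Euler graph $\Pi$ in which $*$ has degree $2k_a$. Give the faces of $\Pi$ alternating signs that agree with the sign of $\re f$ along $\partial\Delta_a$. Orient each arc so that the positive face is on its left, and orient $\Lambda:=i\R\cup\{\infty\}$ as the boundary of the right half-plane.

Define $F_a:\Pi\to\Lambda$ by sending $*$ to $0$ and all other endpoints to $\infty$, and by mapping the interior of each arc injectively, preserving orientation. Each face is the interior of a compact planar surface whose boundary circles are now mapped to $\Lambda$ by consistently oriented coverings. Any such boundary map extends to a branched covering of the half-plane of the same sign. (For a model, take a rational function whose poles have the given covering degrees as their orders, restrict it to the preimage of a large disk, and reparametrize.) We obtain a branched covering $F_a$ of the sphere with $F_a^{-1}(\Lambda)=\Pi$ and with local degree $k_a$ at $*$. Counting preimages of a generic point of $\Lambda$ shows that $\deg F_a\le E_a$.

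Multiply $F_a$ by a large positive constant, so that the component of $\{|F_a|<1\}$ containing $*$ is a small disk on which $F_a$ is equivalent to $z^{k_a}$. Let $\Delta_a'$ be the complement of this disk. For large $M$, let $\Delta_a(M)\subset\Delta_a$ be the component of $\{|f|\ge M\}$ containing $a$. Both $f$ on $\partial\Delta_a(M)$ and $MF_a$ on $\partial\Delta_a'$ are coverings of $\{|w|=M\}$ of degree $-k_a$. So we can identify $\Delta_a'$ with $\Delta_a(M)$, preserving orientation, in such a way that these maps agree. There are $k_a$ choices on the boundary, and we take the one that matches each ray of $\Pi$ with the corresponding ray of $L$.

Let $F:=MF_a$ on each $\Delta_a(M)$, and $F:=f$ elsewhere. This is a branched covering of $\Chat$, and counting poles shows that $\deg F\le\sum E_a$. The set $F^{-1}(\Lambda)$ is the image of $L'$ under a homeomorphism supported in $\bigcup\Delta_a$. By Sto\"ilow's theorem, $F=g\circ\phi$ with $g$ rational and $\phi$ a homeomorphism. The map $\phi$ is conformal outside $\bigcup\Delta_a(M)$, and we normalize it by $\phi(z)=z+o(1)$ at $\infty$. By Lemma \ref{holes}, it is a $1$-homeomorphism if $M$ is large enough. Finally, $\phi(F^{-1}(\Lambda))=g^{-1}(\Lambda)$ is the lemniscate of $(1+g)/(1-g)$.
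\end{proof}

It remains to turn $L$ into a copy of $G$ by changes near the hubs. We will use the following move. Suppose there are more than two rays at a hub, and two consecutive rays $e_1,e_2$ are the ends of a loop. Let $e_3$ be the ray after $e_2$. Detach $e_2$ and $e_3$ from the hub and join them to each other. The strand that ended with $e_3$ now continues along the former loop and ends with $e_1$. So one loop disappears, while the other strands keep their hubs and their cyclic order. We call this \emph{absorbing} the loop. If the loops at a hub enclose only other loops at that hub, then an innermost one has consecutive ends, and the move can be repeated.

\smallskip\noindent
\textbf{Step 1: the minor hubs.}
The loops at a minor hub $b$ lie inside its rhombus, so we can absorb all of them. What remains at $b$ is a consecutive group of strands to $a_1$ and a consecutive group to $a_2$. By Lemma \ref{many}, we can detach them from $b$ and join neighbors in pairs within each group, until exactly $m_b$ are left in each. Join these across by $m_b$ disjoint arcs.

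All this takes place in a small domain $\Delta_b$, where the new graph consists of $k_b$ disjoint arcs. The rhombus now contains exactly $m_b$ strands from $a_1$ to $a_2$, together with some loops at $a_1$ and at $a_2$. Hence it has a crosscut from $c$ to $c'$ that crosses each of these $m_b$ strands once and avoids the loops.

Replace the side through $b$ by this crosscut, for every $b$. Each hexagon $H$ becomes a Jordan domain $H'$ lying within $O(1)$ of $H$. Choose a homeomorphism of the old honeycomb onto the new one that fixes the nodes and the unchanged sides, and takes the points of $G$ to the new crossing points.

\smallskip\noindent
\textbf{Step 2: the major hubs.}
If $H$ misses $G$, then $H'=H$ misses the graph we are building. Otherwise, let $a$ be the center of $H$, and let $j$ be the number of points of $G\cap\partial H$. In $H'$ our graph consists of $j$ arcs from $a$ to $\partial H'$ and some loops at $a$. We work in a small domain $\Delta_a\subset H'$.

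If $j>0$, absorb all the loops. Outside a still smaller disk about $a$, we are left with an annulus crossed by $j$ disjoint arcs. Fill this disk with a copy of $(H,G\cap H)$, preserving orientation and attaching each point of $G\cap\partial H$ to its corresponding arc.

If $j=0$, absorb all the loops but one. We are left with an annulus containing one arc, whose ends lie on the inner boundary. Choose an edge of $G\cap H$ that borders the face containing $\partial H$, and a closed Jordan domain in the interior of $H$ that contains all of $G\cap H$ except one open subarc of this edge. Its complement in $H$ is an annulus with an arc of the same kind. Identify the two annuli and their arcs, preserving orientation, and fill the disk about $a$ with a copy of this Jordan domain and the part of $G$ in it.

In both cases the map $\partial H\to\partial H'$ extends to a homeomorphism $H\to H'$ that takes $G\cap H$ onto the part of the new graph in $H'$. So the final graph $L'$ is $O(1)$-homeomorphic to $G$.

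In $\Delta_a$, the graph $L'$ consists of at most $k_a$ arcs created by absorbing loops, and a copy of $G\cap H$ with at most one arc cut in two. Summing over all hubs, $\sum E_a\le\sum k_a+8N=O(N)$. Theorem \ref{B} now follows from Lemma \ref{surgery}.\qed

\section{The bounds in Theorems \ref{A} and \ref{B} are sharp}\label{sharp}

\begin{proof}[Proof of Theorem \ref{C}(1)]
The estimate for $\omega$ follows from the Schwarz--Christoffel formula. After an isometry, we may assume that near $0$ the sector $\{0<\arg z<\theta\}$ belongs to a grey face $B$, and the sector $\{-\theta'<\arg z<0\}$ is white, where $\theta'>\theta$. Let $p$ be the point of $P$ in $B$. By reflection, there is $\kappa>0$ such that $g_B(z,p)=(\kappa+o(1))\im z^{\pi/\theta}$ as $z\to0$ in $B$.

Suppose the lower bound fails. Then there are functions $r_j$ with $r_j^{-1}(\infty)=P$, and $\eps_j$-homeomorphisms $\phi_j$ taking $G$ to $L_{r_j}$, such that $\eps_j=o(t_j)$. Here $t_j:=\nu_j^{-\theta/\pi}$, and $\nu_j$ is the order of the pole of $r_j$ at $p$. Replacing $r_j$ by slowly growing powers, we may also assume $t_j\to0$.

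For large $j$, we have $|r_j|<1$ on the images of the white faces, and $\log|r_j|=\nu_jg_{\phi_j(B)}(\cdot,p)$ on $\phi_j(B)$. By convexity, $\phi_j(B)$ lies between the dilates of $B$ about $p$ by the factors $1\pm C\eps_j$. Compare the Green's functions of these three domains. We find that the functions $r_j(t_jz)$ are locally uniformly bounded on $\{-\theta'<\arg z<\theta\}$, and that a subsequential limit $F$ satisfies $\log|F|=\kappa\im z^{\pi/\theta}$ on the grey sector. By analytic continuation this holds on the white sector too, where $|F|\le1$. But $\im z^{\pi/\theta}>0$ when $\arg z$ is slightly less than $-\theta$, a contradiction.
\end{proof}

\begin{lem}\label{cost}
Let $\gamma$ be an open crosscut of a Jordan domain $Q$, and suppose that the only harmonic function on $Q$ vanishing on $\gamma$ is zero. There is $\eta>0$ with the following property. If $\phi$ is an $\eta$-homeomorphism and $L_r\cap\phi(Q)=\phi(\gamma)$, then $r$ has a zero or a pole in $\phi(Q)$.
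\end{lem}

\begin{proof}
Otherwise there are homeomorphisms $\phi_j$ tending uniformly to the identity, and harmonic functions $h_j$ on $\phi_j(Q)$ that vanish exactly on $\phi_j(\gamma)$. Let $Q^\pm$ be the components of $Q\setminus\gamma$. Fix $z^\pm\in Q^\pm$, and rescale $h_j$ so that $\max|h_j(z^\pm)|=1$.

Let $f_j^\pm$ be the normalized Riemann maps from the unit disk onto $\phi_j(Q^\pm)$ that send $0$ to $z^\pm$. By Rad\'o's theorem \cite[Theorem 2.11]{Pom}, uniform convergence of the parametrized boundary curves implies that these maps converge uniformly on the closed disk. In particular they are equicontinuous. The function $|h_j\circ f_j^\pm|$ is positive and harmonic, and vanishes on the open arc corresponding to $\gamma$. So it is the Poisson integral of a measure of mass at most $1$ on the complementary arc. By equicontinuity, the preimage of a compact subset of $Q$ stays a definite distance from this arc. Hence the $h_j$ are locally uniformly bounded on $Q$. A subsequence converges to a harmonic function that vanishes on $\gamma$ but not at both $z^\pm$, a contradiction.
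\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
For each $k$, the snowflake consists of $3\cdot4^k$ copies of one Koch arc, scaled by $3^{-k}$. So $N(G,\eps)=O(\eps^{-\log4/\log3})$. Since $G$ is a quasicircle, the midpoint of each copy is at distance at least $c3^{-k}$ from all the other copies.

Fix a small Jordan domain $Q$ about the midpoint of the original arc that meets $G$ in one crosscut $\gamma$. If $Q$ is small enough, its $3\cdot4^k$ scaled copies are disjoint, and each meets $G$ in the corresponding copy of $\gamma$. No subarc of $\gamma$ is rectifiable, so Lemma \ref{cost} applies. If $L_r$ is $\eps$-homeomorphic to $G$ and $\eps\le\eta3^{-k}$, it follows that $r$ has at least $3\cdot4^k$ zeros and poles. Hence $\deg r\ge c\eps^{-\log4/\log3}$. Together with Theorem \ref{B} and the upper bound for $N(G,\eps)$, this gives both comparisons.
\end{proof}

\begin{rem}
The term $\ell/\eps$ in Corollary \ref{length} is needed even for Jordan curves. Take a polygon of bounded length with $N$ congruent teeth of size $1/N$, whose tip angle is an irrational multiple of $\pi$. Lemma \ref{cost} applies at each tip, so an error of at most $c/N$ requires degree at least $N/2$.
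\end{rem}

\end{document}
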